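# Late-time energy backflow in quantum Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heating of a quantum Brownian oscillator is studied from the exact equations of motion, for Ohmic, sub-Ohmic and super-Ohmic reservoirs. We derive a weak-coupling formula for the heating rate whose errors are controlled relative to its terms, up to infinite time. At positive temperature the heating is never monotonic, unless the spectral density is an odd analytic function near zero frequency. The mean energy oscillates in a late window of asymptotic length $4\Gamma^{-1}\ln(1/\Gamma)$, where $\Gamma$ is the damping rate. The total decrease in this window is one quarter of the energy still to be absorbed when it opens. For Ohmicity $s<1/2$ this backflow exceeds the second-order one by an unbounded factor as the coupling tends to zero. We also find the largest backflow over initial occupations up to the thermal one, and the total backflow at zero temperature.

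## I. Introduction

A system placed in a warmer reservoir need not gain energy monotonically. Temporary decreases of its energy are among the simplest signatures of reservoir memory. Quantum Brownian motion (QBM) is a natural model in which to ask when they occur and how large they are.

Paavola, Piilo, Suominen and Maniscalco [1] studied this question for the spectra $J\propto\omega^se^{-\omega/\omega_c}$ with $s=1/2,1,3$. They used the secular second-order master equation and analyzed the non-Markovian heating at times short compared with the thermalization time. At high temperature they found oscillations of the heating function $\langle n(t)\rangle$ for $r=\omega_c/\omega_0\ll1$, and monotonic growth for $r\ge1$. At zero temperature they found oscillations up to $r\approx1$. The memory effects lasted longest in the sub-Ohmic reservoir.

The model is exactly solvable, and its propagator is known to have algebraic tails [2–5]. Guarnieri *et al.* introduced an integrated measure of backflow for the energy of the reservoir [6]. They evaluated it for Ohmic QBM, at second order and numerically at stronger coupling [7]. Rigorous bounds on the Markovian approximation, uniform in time, exist for finite-level systems [8]. Such additive bounds do not determine the sign of a small energy current.

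The mechanism behind our results is the interference of an exponential decay with an algebraic tail [9]. Winter found that it can make the decay rate of an unstable state negative [10]. Davidovic recently related it to the loss of invertibility of the spin-boson map, on a logarithmically long time scale [11]. A different critical exponent, for the position correlation of a fractional oscillator, was found in Ref. [12]. Nonanalytic dependence of the trace-distance measure on the coupling was reported for the spin-boson model in Ref. [13]. To our knowledge, the late-time backflow of the QBM heating function has not been determined.

Here we determine it, for every $s>0$, at any fixed temperature, and for a broad class of cutoffs. We use neither a master equation nor a secular approximation. The results are asymptotic in the coupling constant $\alpha$. They show that the short-time classification of Ref. [1] does not extend to the whole thermalization process, and that the total backflow has a critical Ohmicity $s=1/2$.

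The paper is organized as follows. Section II gives the exact heating rate and Sec. III specifies the reservoirs. In Sec. IV we obtain the rate at all times. In Sec. V we compute the backflow, and Sec. VI concludes.

## II. Exact heating rate for QBM

We set $\hbar=k_B=\omega_0=1$ and write $\epsilon=\alpha^2$. The Hamiltonian is that of Ref. [1],

$$
H=a^\dagger a+\tfrac12+\sum_n\omega_nb_n^\dagger b_n+X\sum_ng_n(b_n+b_n^\dagger),
$$

with $X=(a+a^\dagger)/\sqrt2$. The spectral density $J(\omega)=\sum_ng_n^2\delta(\omega-\omega_n)$ is taken in the continuum limit and is proportional to $\epsilon$.

The initial state is a product. The reservoir is thermal at temperature $T$, and the oscillator is in a mixture of Fock states with mean occupation $n_0$. We put $\lambda=n_0+1/2$ and $N=(e^{1/T}-1)^{-1}$, and we write $\dot n$ for $d\langle n(t)\rangle/dt$.

The dissipation and noise kernels are

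$$
\mu(t)=\int_0^\infty J(\omega)\sin\omega t\,d\omega,\qquad
\nu(t)=\int_0^\infty W(\omega)\cos\omega t\,d\omega,
$$

where $W=J\coth(\omega/2T)$, and $W=J$ at $T=0$. The diffusion and dissipation coefficients of Ref. [1] are

$$
\Delta(t)=\int_0^t\nu(u)\cos u\,du,\qquad \gamma(t)=\int_0^t\mu(u)\sin u\,du .
$$

Eliminating the reservoir from the Heisenberg equations gives the standard Langevin equation [2,5]

$$
\ddot X+X-2\mu*X=-\xi .
$$

Here $*$ is convolution on $[0,t]$, and the free reservoir force $\xi$ has zero mean and symmetrized correlation $\nu$. Let $G$ solve the homogeneous equation with $G(0)=0$ and $\dot G(0)=1$. Then $X(t)=\dot GX(0)+GP(0)-G*\xi$ and $P=\dot X$. It follows that

$$
\langle n(t)\rangle+\tfrac12=\tfrac\lambda2\big(G^2+2\dot G^2+\ddot G^2\big)
+\tfrac12\int_0^t\!\!\int_0^t\big[G(u)G(v)+\dot G(u)\dot G(v)\big]\nu(u-v)\,du\,dv .
$$

Differentiation gives the exact rate

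$$
\dot n=Gy+\dot G\dot y+\lambda\big(\dot Gh+\ddot G\dot h\big),\qquad
y=G*\nu,\quad h=\ddot G+G=2\mu*G. \tag{1}
$$

On a fixed bounded time interval, the Volterra equation $G=\sin+2\sin*\mu*G$ shows that $G$ and its first two derivatives are within $O(\epsilon)$ of their free values. The functions $y,\dot y,h,\dot h$ are $O(\epsilon t)$ and are within $O(\epsilon^2t)$ of their values for $G=\sin t$. On such an interval, therefore,

$$
\dot n=\Delta(t)-2\lambda\gamma(t)+O(\epsilon^2t). \tag{2}
$$

For $n_0=0$ this is the short-time formula of Ref. [1].

As in Ref. [1], backflow means a decrease of $\langle n(t)\rangle$ when the oscillator is not initially hotter than the reservoir. With $[x]_\pm=\max(\pm x,0)$, the total backflow and its second-order counterpart are

$$
\mathcal B=\int_0^\infty[\dot n]_-\,dt,\qquad
\epsilon\mathcal B_2=\int_0^\infty[\Delta-2\lambda\gamma]_-\,dt .
$$

The number $\mathcal B_2$ does not depend on $\epsilon$.

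## III. Classes of reservoirs

We consider

$$
J(\omega)=\epsilon\,\omega^s\phi(\omega),\qquad s>0,
$$

under the following assumptions on the cutoff function $\phi$.

- It is positive on $[0,\infty)$.
- It is analytic on a neighborhood of a disc $|\omega|\le\rho$ and of a sector $|\arg\omega|\le2\theta$, for some $0<\theta<\pi/8$.
- In the sector, $\omega^s\phi(\omega)=O(|\omega|^{-\beta})$ at infinity for some $\beta>1$.

We take $\rho\le1/2$, and also $\rho\le\pi T$ when $T>0$. Exponential and Gaussian cutoffs are included.

The late-time dynamics is controlled by

$$
R(x)=\operatorname{Re}J(ix),\qquad 0<x\le\rho .
$$

This function vanishes identically exactly when $s$ is an odd integer and $\phi$ is even near zero, that is, when $J$ is an odd analytic function near $\omega=0$. In every other case

$$
R(x)=\epsilon R_0x^p[1+O(x)],\qquad R_0\neq0 .
$$

If $s$ is not an odd integer, then $p=s$ and $R_0=\phi(0)\cos(\pi s/2)$. If $s$ is odd, then $p\ge s+1$. For $T>0$ we define

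$$
A=2TR_0\,\Gamma_{\rm E}(p),
$$

where $\Gamma_{\rm E}$ is Euler's gamma function.

For the spectra of Ref. [1], $\phi=r^{1-s}e^{-\omega/r}$, so that

$$
R(x)=\epsilon r^{1-s}x^s\cos(\pi s/2-x/r).
$$

This never vanishes identically. For odd $s$ it gives $p=s+1$ and $R_0=r^{-s}\sin(\pi s/2)$.

Throughout, $s$, $\phi$ and $T$ are fixed and $\epsilon$ is sufficiently small. Constants in $O(\cdot)$ may depend on these data and on an upper bound for $n_0$. They do not depend on $\epsilon$ or $t$. The symbol $o(1)$ refers to $\epsilon\to0$.

## IV. Heating rate at all times

### A. Resonance and branch cut

We use the usual separation into poles and a cut, keeping track of the dependence on $\epsilon$. The Laplace transforms of $G$ and $y$ are $1/D$ and $\hat\nu/D$, where

$$
D(z)=z^2+1-2\hat\mu(z),\qquad
\hat\mu(z)=\int_0^\infty\frac{\omega J(\omega)\,d\omega}{\omega^2+z^2},\qquad
\hat\nu(z)=\int_0^\infty\frac{zW(\omega)\,d\omega}{\omega^2+z^2}.
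$$

Let $\mathcal D$ be the union of the sector $|\arg z|\le\pi/2+\theta$ and the disc $|z|\le\rho$, cut along the negative real axis. We continue $\hat\mu$ and $\hat\nu$ to the upper half of $\mathcal D$. The lower half follows by complex conjugation.

For $|\arg z-\pi/2|\le\theta$, we rotate the integration path to $\arg\omega=2\theta$. On this path $|\omega^2+z^2|$ is at least a constant times $(|\omega|+|z|)^2$. The same holds on the original path when $|\arg z|\le\pi/2-\theta$. In the remaining part of the disc, the residue at $\omega=-iz$ gives

$$
\hat\mu(z)=\hat\mu(-z)-i\pi J(-iz),\qquad
\hat\nu(z)=-\hat\nu(-z)+\pi W(-iz). \tag{3}
$$

Put $\sigma=\min(s,1)$. On both paths $\int|J(\omega)/\omega|\,|d\omega|=O(\epsilon)$. On the paths and in the disc, $W=O(\epsilon|\omega|^{\sigma-1})$. Hence, throughout $\mathcal D$,

$$
\hat\mu(z)=O(\epsilon),\qquad \hat\nu(z)=O(\epsilon|z|^{\sigma-1}). \tag{4}
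$$

By Rouché's theorem $D$ has exactly two zeros in $\mathcal D$. They are simple and lie within $O(\epsilon)$ of $\pm i$. We write them as $z_0=i\Omega-\Gamma/2$ and $\bar z_0$. The boundary values on the imaginary axis satisfy

$$
\operatorname{Im}\hat\mu(i)=-\tfrac12\Gamma_0,\qquad
\operatorname{Re}\hat\nu(i)=\Gamma_0\big(N+\tfrac12\big),\qquad \Gamma_0=\pi J(1). \tag{5}
$$

Since $z_0-i=-i\hat\mu(i)+O(\epsilon^2)$, we have $\Gamma=\Gamma_0+O(\epsilon^2)$ and $\Omega=1+O(\epsilon)$.

For $t\ge1$ we move the inversion contour to the boundary of $\mathcal D$. By Eq. (4), a small circle around the origin contributes nothing in the limit. This splits each of $G,y,h$ into a resonance part and a cut part, labeled r and c. The resonance parts are

$$
G_{\rm r}=\operatorname{Im}E,\qquad y_{\rm r}=\operatorname{Im}[\hat\nu(z_0)E],\qquad h_{\rm r}=\operatorname{Im}[2\hat\mu(z_0)E], \tag{6}
$$

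where

$$
E=\frac{2i\,e^{z_0t}}{D'(z_0)}=[1+O(\epsilon)]\,e^{z_0t}.
$$

The rays and arcs of the boundary contribute $O(\epsilon e^{-\kappa t})$, with $\kappa=\rho\sin\theta$, to $G$, $y$ and each of their derivatives. For $y$, the factor $\epsilon$ comes from Eq. (4). For $G$, it appears after subtracting $1/(z^2+1)$ from $1/D$. The subtracted term integrates to zero along the rays and arcs, because it has no singularity to their left.

On the upper side of the cut, $z=-x+i0$, Eqs. (3) and (4) give

$$
\operatorname{Im}D=2\pi R(x),\qquad D=1+O(\epsilon+x^2).
$$

Therefore

$$
G_{\rm c}=\int_0^\rho e^{-xt}\,\frac{2R}{|D|^2}\,dx+O(\epsilon e^{-\kappa t}), \tag{7}
$$

$$
y_{\rm c}=\int_0^\rho e^{-xt}\,\frac{2R\operatorname{Re}\hat\nu-\operatorname{Im}W(ix)\operatorname{Re}D}{|D|^2}\,dx+O(\epsilon e^{-\kappa t}). \tag{8}
$$

Each time derivative inserts a factor $-x$ in these integrals, and $h_{\rm c}=\ddot G_{\rm c}+G_{\rm c}$.

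Let $\Pi$ be the part of Eq. (1) containing only resonance factors. We use $\operatorname{Im}U\operatorname{Im}V=\frac12\operatorname{Re}(\bar UV-UV)$ and $1+z_0^2=2\hat\mu(z_0)$. This gives the exact identity

$$
\Pi=\frac{1+|z_0|^2}{2}|E|^2\operatorname{Re}\big(\hat\nu+2\lambda\bar z_0\hat\mu\big)
-\operatorname{Re}\big[E^2\hat\mu\,(\hat\nu+2\lambda z_0\hat\mu)\big], \tag{9}
$$

with $\hat\mu$ and $\hat\nu$ evaluated at $z_0$.

### B. Positive temperatures

**Result 1.** *Let $T>0$ and $R\not\equiv0$, and put $\eta=\epsilon+1/t$. For all $t\ge1$,*

$$
\begin{aligned}
\dot n={}&\big[\Gamma(N-n_0)+O(\epsilon^2)\big]e^{-\Gamma t}\\
&+\epsilon A\,t^{-p}e^{-\Gamma t/2}\big[\sin\Omega t+O(\eta)\big]\\
&+\frac{\epsilon^2pA^2}{T}\,t^{-2p-1}\big[1+O(\eta)\big].
\end{aligned} \tag{10}
$$

*If $R\equiv0$, the last two lines are replaced by $O(\epsilon e^{-\kappa t})$.*

The first line is $\Pi$, evaluated with Eqs. (4), (5) and (9).

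For the other lines, note that $-\operatorname{Im}W(ix)=R(x)\cot(x/2T)$. Both cut integrands thus contain the overall factor $R$, which settles the case $R\equiv0$. Otherwise, since $x\operatorname{Re}\hat\nu=O(\epsilon)$, the integrands in Eqs. (7) and (8) are $e^{-xt}$ times

$$
2\epsilon R_0x^p[1+O(\epsilon+x)]\quad\text{and}\quad 2T\epsilon R_0x^{p-1}[1+O(\epsilon+x)] .
$$

Integration gives

$$
G_{\rm c}=\frac{\epsilon pA}{T}\,t^{-p-1}[1+O(\eta)],\qquad
y_{\rm c}=\epsilon A\,t^{-p}[1+O(\eta)].
$$

Each derivative lowers the order by one power of $t$.

Among the mixed products in Eq. (1), $G_{\rm r}y_{\rm c}$ gives the second line of Eq. (10). All the others are $O(\epsilon t^{-p-1}e^{-\Gamma t/2})$. Among the products of two cut parts, $G_{\rm c}y_{\rm c}$ gives the third line. All the others are $O(\epsilon^2t^{-2p-3})$. This proves Eq. (10).

The second line describes the ringing of the oscillator against the slowly varying part of the reservoir force. Its origin at low frequencies agrees with the short-time picture of Refs. [1,14]. It decays at half the Markovian rate, and so it eventually overtakes the first line.

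### C. Zero temperature

For $T=0$ and $n_0=0$ the Markovian term vanishes, and Eq. (9) is needed to the next order. We define the following quantities, all proportional to $\epsilon$:

$$
\Lambda_+=\int_0^\infty\frac{J\,d\omega}{\omega+1},\qquad
\Lambda_-=\mathcal P\!\int_0^\infty\frac{J\,d\omega}{\omega-1},\qquad
c=\int_0^\infty\frac{J\,d\omega}{(\omega+1)^2},
$$

$$
m=\sqrt{\Lambda_+^2+\big[\Gamma_0+\Lambda_-(\Lambda_++\Lambda_-)/\Gamma_0\big]^2}\,.
$$

For every reservoir, $m\ge\Lambda_+>c>0$.

**Result 2.** *Let $T=0$ and $n_0=0$. There is a constant phase $\chi$ such that, for all $t\ge1$,*

$$
\dot n=-\frac\Gamma2e^{-\Gamma t}\big[c+m\cos(2\Omega t+\chi)+O(\epsilon^2)\big]+O(\epsilon t^{-s-1}). \tag{11}
$$

At $T=0$ we have $\hat\nu=O(\epsilon)$ on the cut, because $x/(\omega^2+x^2)\le1/(2\omega)$. Both integrands in Eqs. (7) and (8) are then $O(\epsilon x^se^{-xt})$. Every product containing a cut part is therefore $O(\epsilon t^{-s-1})$.

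It remains to evaluate Eq. (9) with $2\lambda=1$. For $\operatorname{Re}z>0$,

$$
\hat\nu(z)\mp i\hat\mu(z)=\int_0^\infty\frac{J(\omega)\,d\omega}{z\pm i\omega}.
$$

With the upper sign the integral is analytic in the upper half plane, so it can be evaluated directly at $z_0$. Its real part there is $-\Gamma c/2+O(\epsilon^3)$. Also, $2\hat\mu(z_0)=(z_0-i)(z_0+i)$ implies

$$
\operatorname{Re}\big[(\bar z_0+i)\hat\mu(z_0)\big]=-\tfrac14\Gamma|z_0-i|^2=O(\epsilon^3).
$$

The first term of Eq. (9) is thus $[-\Gamma c/2+O(\epsilon^3)]e^{-\Gamma t}$.

In the second term we may replace $z_0$ by $i$ in the coefficient of $E^2$, with an error $O(\epsilon^3)$. The boundary values are

$$
\hat\mu(i)=\tfrac12(\Lambda_++\Lambda_--i\Gamma_0),\qquad
\hat\nu(i)+i\hat\mu(i)=\Gamma_0+i\Lambda_- .
$$

Their product has modulus $\Gamma_0m/2$. This proves Eq. (11).

## V. Backflow of energy

### A. The late backflow window

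Let $T>0$ and $R\not\equiv0$. Fix $n_0<N$, and put $d=N-n_0$ and $L=\ln(1/\Gamma)$. The three terms of Eq. (10) have the amplitudes

$$
M=\Gamma d\,e^{-\Gamma t},\qquad S=\epsilon|A|t^{-p}e^{-\Gamma t/2},\qquad K=\frac{\epsilon^2pA^2}{T}t^{-2p-1}.
$$

The ratios $q_1=S/M$ and $q_2=K/S$ are log-convex and tend to infinity with $t$. They satisfy

$$
q_2/q_1=p\Gamma d/(Tt)=O(\epsilon). \tag{12}
$$

Since $\epsilon/\Gamma$ is bounded, we can choose $t_0\ge1$, independent of $\epsilon$, with two properties. First, $q_1(t_0)\le1/4$. Second, the $O(\eta)$ terms in Eq. (10) are at most $1/4$ in modulus for $t\ge t_0$.

By log-convexity there are unique times $t_1,t_2>t_0$ with $q_1(t_1)=1$ and $q_2(t_2)=1$. Taking logarithms gives

$$
\begin{aligned}
\Gamma t_1&=2pL+2p\ln L+O(1),\\
\Gamma t_2&=(2p+4)L+(2p+2)\ln L+O(1).
\end{aligned} \tag{13}
$$

**Result 3.** *Fix $\zeta>0$. For sufficiently small $\epsilon$, the rate $\dot n$ is positive on $[t_0,t_1-\zeta/\Gamma]$ and on $[t_2+\zeta/\Gamma,\infty)$. It takes both signs in every interval of length $2\pi/\Omega$ contained in $[t_1+\zeta/\Gamma,\,t_2-\zeta/\Gamma]$. The late backflow $\mathcal B_{\rm late}=\int_{t_0}^\infty[\dot n]_-dt$ obeys*

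$$
\lim_{\epsilon\to0}\frac{\mathcal B_{\rm late}}{\langle n(\infty)\rangle-\langle n(t_1)\rangle}=\frac14, \tag{14}
$$

*and explicitly*

$$
\mathcal B_{\rm late}=[1+o(1)]\,C\,t_1^{-2p}=[1+o(1)]\,C\left(\frac{\Gamma}{2pL}\right)^{2p},\qquad
C=\frac{A^2}{4\pi^2\phi(1)^2d}. \tag{15}
$$

We first prove the statements about the sign. On $[t_0,t_1/2]$, log-convexity and $q_1(t_1/2)\to0$ give $q_1\le1/4$. Hence $\dot n>0$ there.

For $t\ge t_1/2$ we have $\eta=o(1)$, and both $\ln q_1$ and $\ln q_2$ increase at a rate of at least $\Gamma/3$. Equation (10) becomes

$$
\dot n/S=\pm\sin\Omega t+[1+o(1)]\,(q_1^{-1}+q_2)+o(1),
$$

where $\pm$ is the sign of $A$. Before $t_1-\zeta/\Gamma$ we have $q_1^{-1}\ge e^{\zeta/3}$, and after $t_2+\zeta/\Gamma$ we have $q_2\ge e^{\zeta/3}$. In both cases $\dot n>0$.

On $[t_1+\zeta/\Gamma,\,t_2-\zeta/\Gamma]$, both $q_1^{-1}$ and $q_2$ are at most $e^{-\zeta/3}$. By Eq. (12), the smaller of them is $O(\sqrt\epsilon)$. Their sum thus stays below a constant smaller than one, and the sine forces both signs in every period.

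To compute the backflow, put $t=t_1+2u/\Gamma$. Since $\Gamma t_1\to\infty$, we have, uniformly for $u$ in any compact set,

$$
\dot n=M(t_1)\big[e^{-2u}\pm e^{-u}\sin\Omega t+o(1)\big].
$$

The region $u<-1$, $t\ge t_0$ contributes nothing, by the sign statements. The region $-1\le u\le0$ contributes only through the $o(1)$ term. For all $u\ge0$, the first and third lines of Eq. (10) are positive, so

$$
[\dot n]_-\le2S\le2M(t_1)e^{-u}.
$$

This bounds the contribution of large $u$ uniformly in $\epsilon$.

The period of the sine in the variable $u$ tends to zero. Splitting the integral into periods therefore replaces the phase by its average:

$$
\mathcal B_{\rm late}=2d\,e^{-\Gamma t_1}\left\{\int_0^\infty du\int_0^{2\pi}\frac{d\psi}{2\pi}\big[e^{-u}\sin\psi-e^{-2u}\big]_++o(1)\right\}.
$$

With $v=e^{-u}$, the double integral is

$$
\int_0^{2\pi}\frac{d\psi}{2\pi}\int_0^1[\sin\psi-v]_+\,dv=\int_0^\pi\frac{\sin^2\psi}{4\pi}\,d\psi=\frac18 .
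$$

Hence $\mathcal B_{\rm late}=[1+o(1)]\,d\,e^{-\Gamma t_1}/4$. The condition $q_1(t_1)=1$ reads $e^{-\Gamma t_1}=(\epsilon A/\Gamma d)^2t_1^{-2p}$, which gives Eq. (15).

Finally, integrate Eq. (10) from $t_1$ to infinity. The first line gives $[1+O(\epsilon)]\,d\,e^{-\Gamma t_1}$. The sine contributes $O(S(t_1))=O(\epsilon e^{-\Gamma t_1})$, by integration by parts, and its error term contributes $o(e^{-\Gamma t_1})$. The third line contributes $O(\epsilon^2t_1^{-2p})=O(\epsilon^2e^{-\Gamma t_1})$. This proves Eq. (14).

The window has asymptotic length $4L/\Gamma$ and contains at least $[2/\pi+o(1)]L/\Gamma$ separate episodes of backflow. These leading values, like the fraction $1/4$, do not depend on $s$, the cutoff or the temperature.

For the three reservoirs of Ref. [1], with $n_0=0$ and any $T>0$, we obtain the following.

| Reservoir | $p$ | Window in $\Gamma t/L$ | $\mathcal B_{\rm late}$ in units of $T^2e^{2/r}/N$ | Order in $\alpha$ |
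|---|---|---|---|---|
| $s=1/2$ | $1/2$ | $(1,5)$ | $1/(2\pi t_1)$ | $\alpha^2/L$ |
| $s=1$ | $2$ | $(4,8)$ | $1/(\pi^2r^2t_1^4)$ | $\alpha^8/L^4$ |
| $s=3$ | $4$ | $(8,12)$ | $36/(\pi^2r^2t_1^8)$ | $\alpha^{16}/L^8$ |

### B. Total backflow and monotonic heating

**Result 4.** *Let $T>0$ and fix $n_0<N$. If $R\not\equiv0$, then $\mathcal B_2$ is finite and*

$$
\mathcal B=\alpha^2\mathcal B_2+O(\alpha^4)+\mathcal B_{\rm late}. \tag{16}
$$

*In particular, $\mathcal B/\alpha^2\to\mathcal B_2$ for $s\ge1/2$, whereas for $s<1/2$*

$$
\mathcal B=[1+o(1)]\,C\left(\frac{\Gamma}{2sL}\right)^{2s}\propto\frac{\alpha^{4s}}{\ln^{2s}(1/\alpha)}\gg\alpha^2 .
$$

*For any reservoir of Sec. III such that $\Delta-2\lambda\gamma>0$ for all $t>0$, the exact heating at sufficiently small coupling is monotonic if and only if $J$ is an odd analytic function near $\omega=0$.*

At fixed $t\ge t_0$, Eq. (2) shows that $(\Delta-2\lambda\gamma)/\epsilon$ is the limit of $\dot n/\epsilon$ as $\epsilon\to0$. This limit is nonnegative by Result 3. So $\mathcal B_2$ receives contributions only from $[0,t_0]$, and Eq. (2) on that interval gives Eq. (16). The dependence on $s$ follows from Eq. (15), since $p<1/2$ exactly when $s<1/2$.

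Now suppose that $\Delta-2\lambda\gamma>0$ for $t>0$. The function $(\Delta-2\lambda\gamma)/(\epsilon t)$ is continuous and positive on $[0,t_0]$, with value $\nu(0)/\epsilon$ at the origin. By Eq. (2), $\dot n>0$ on $(0,t_0]$ for small $\epsilon$. If $R\not\equiv0$, it follows that $\mathcal B=\mathcal B_{\rm late}>0$. If $R\equiv0$, Result 1 gives

$$
\dot n=[\Gamma d+O(\epsilon^2)]e^{-\Gamma t}+O(\epsilon e^{-\kappa t}).
$$

This is positive beyond a fixed time, which we take as $t_0$. The proof is complete.

Short-time positivity does occur for the exponential cutoff. Take $s\le1$ and $n_0=0$, and replace $\coth(\omega/2T)$ by $2T/\omega$. Then $\Delta$ becomes

$$
2T\epsilon r\,\Gamma_{\rm E}(s)\int_0^tk(u)\cos u\,du,\qquad k(u)=\operatorname{Re}(1-iru)^{-s}.
$$

The function $k$ is positive and decreasing. The integral increases up to $t=\pi/2$ and decreases until $t=3\pi/2$. From then on it stays within $2k(3\pi/2)$ of its limit $\pi r^{-s}e^{-1/r}/[2\Gamma_{\rm E}(s)]$. It is therefore bounded below by a positive multiple of $\min(t,1)$ whenever

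$$
\pi r^{-s}e^{-1/r}>4\Gamma_{\rm E}(s)\,k(3\pi/2). \tag{17}
$$

Both $\gamma$ and the neglected part of $\Delta$ are $O(\epsilon\min(t,1))$, uniformly for $T\ge1$. Indeed, they are integrals of $\sin[(\omega\pm1)t]/(\omega\pm1)$ against functions that are bounded in $L^1$, and in $C^1$ near $\omega=1$, by a constant times $\epsilon$. Thus Eq. (17) implies $\Delta-\gamma>0$ for all $t>0$ at sufficiently high temperature.

Condition (17) holds for $(s,r)=(1,1)$, $(1,10)$ and $(1/2,10)$. In the last case its two sides are about $0.90$ and $0.74$, so it also holds for $s$ slightly below $1/2$. For these reservoirs the short-time theory gives no backflow, while the exact backflow is much larger than $\alpha^2$.

Continuing the secular master equation to late times does not reproduce these results. Equations (2) and (10), in the limit $\epsilon\to0$, give

$$
\Delta=\Gamma_0(N+\tfrac12)+\epsilon At^{-p}\sin t+O(\epsilon t^{-p-1}),\qquad
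\gamma=\tfrac12\Gamma_0+O(\epsilon t^{-p-1}).
$$

At fixed $\epsilon$, the secular equation $\dot n=\Delta-\gamma-2\gamma\langle n\rangle$ then has the late-time solution

$$
\langle n\rangle=N+\epsilon At^{-p}\operatorname{Im}\frac{e^{it}}{\Gamma_0+i}+O(t^{-p-1}),
$$

as one checks by substitution. It lacks the factor $e^{-\Gamma t/2}$ of Eq. (10). It oscillates forever, and for $s<1$ its total backflow is infinite.

### C. Largest backflow

Following the idea of Refs. [6,7], we now maximize over the initial occupation.

**Result 5.** *Let $T>0$ and $\mathcal B_{\max}=\sup_{0\le n_0\le N}\mathcal B$. For $s\ge1$, $\mathcal B_{\max}=O(\alpha^2)$. For $s<1$,*

$$
\mathcal B_{\max}=\frac{\alpha^2\,T\phi(0)}{\sin(\pi s/2)}\left(\frac2\Gamma\right)^{1-s}+O(\alpha^2). \tag{18}
$$

*The leading term is proportional to $\alpha^{2s}$ and is attained at $n_0=N$.*

The interval $[0,1]$ contributes $O(\epsilon)$. So do the time integrals of the moduli of all error terms in Eq. (10) and of its third line, uniformly for $n_0\le N$. The term $\Gamma(N-n_0)e^{-\Gamma t}$ is nonnegative and vanishes at $n_0=N$. Hence

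$$
\mathcal B_{\max}=\int_1^\infty S(t)\,[\pm\sin\Omega t]_-\,dt+O(\epsilon)=\frac1\pi\int_1^\infty S(t)\,dt+O(\epsilon).
$$

In the last step we replaced the periodic factor by its mean. This costs $O(S(1))=O(\epsilon)$, because $S$ is decreasing.

For $s\ge1$ we have either $p>1$, or $R\equiv0$ and the term is absent. In both cases the result is $O(\epsilon)$. For $s<1$ we have $p=s$, and

$$
\int_1^\infty S\,dt=\epsilon|A|\,\Gamma_{\rm E}(1-s)\,(2/\Gamma)^{1-s}+O(\epsilon).
$$

The reflection formula $\Gamma_{\rm E}(s)\Gamma_{\rm E}(1-s)=\pi/\sin\pi s$ gives Eq. (18).

A maximum at equal temperatures was observed numerically in Ref. [7], for the reservoir energy in the Ohmic case. Result 5 proves the analogous property, to leading order, for the oscillator energy in a sub-Ohmic reservoir.

### D. Zero temperature

**Result 6.** *Let $T=0$ and $n_0=0$, and fix $0<\zeta<1$. For every reservoir of Sec. III and sufficiently small $\epsilon$, the rate $\dot n$ takes both signs in every interval of length $\pi/\Omega$ contained in $[\zeta/\Gamma,\,1/(\zeta\Gamma)]$. Moreover,*

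$$
\mathcal B=\alpha^2\mathcal B_2+\frac1{2\pi}\left[c\arccos\left(-\frac cm\right)+\sqrt{m^2-c^2}\right]+o(\alpha^2). \tag{19}
$$

On the stated time interval, the last term of Eq. (11) is $O(\epsilon^{s+2})$, while the first term has amplitude of order $\epsilon^2$. The ratio $m/c$ is larger than one and independent of $\epsilon$. This proves the statement about the sign.

Dividing Eq. (11) by $\epsilon$ and letting $\epsilon\to0$ gives $\Delta-\gamma=O(\epsilon t^{-s-1})$. Hence $\mathcal B_2$ is finite. Now split the integral defining $\mathcal B$ at a fixed time $\tau\ge1$. By Eq. (2), the interval $[0,\tau]$ gives $\int_0^\tau[\Delta-\gamma]_-dt+O(\epsilon^2)$. By Eq. (11) and averaging over the phase, the remaining times give

$$
\frac12\int_0^{2\pi}\frac{d\psi}{2\pi}\,[c+m\cos\psi]_++O(\epsilon\tau^{-s})+O(\epsilon^2).
$$

The constants in the $O(\epsilon^2)$ terms may depend on $\tau$, but the one in $O(\epsilon\tau^{-s})$ does not. We divide by $\epsilon$, let $\epsilon\to0$, and then let $\tau\to\infty$. Evaluating the phase integral gives Eq. (19).

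At zero temperature the heating function therefore oscillates during the relaxation stage for every cutoff frequency, including $r\gg1$. These oscillations have frequency $2\Omega$ and amplitude of order $\alpha^4$. There are of order $\alpha^{-2}$ of them, and they enter the total backflow at order $\alpha^2$. The second term of Eq. (19), which exceeds $c/2$, is missing from the short-time theory for every $s$.

## VI. Concluding remarks

We have determined the sign of the exact heating rate and the total backflow of weakly damped QBM over the whole thermalization process. The results make quantitative the observation of Ref. [1] that sub-Ohmic reservoirs have the most pronounced memory. Two critical exponents appear at positive temperature. The largest backflow is of order $\alpha^{2s}$ for $s<1$. The backflow from a fixed colder state, such as the ground state, is of order $\alpha^{4s}/\ln^{2s}(1/\alpha)$ for $s<1/2$.

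The shape of the cutoff affects these exponents only when $s$ is an odd integer, and there it can be decisive. An Ohmic reservoir with an exponential cutoff has a late backflow window, while one with a Gaussian cutoff has none.

The results are asymptotic at fixed $s$, cutoff and temperature, and we have not estimated how small $\alpha$ must be. They assume a factorized initial state. They concern the energy of the oscillator, which is exchanged with both the coupling term and the reservoir, so they do not evaluate the reservoir-energy measure of Refs. [6,7].

The late backflow is very small for $s\ge1$. Engineered sub-Ohmic noise acting on a trapped ion, as suggested in Ref. [1], is the most favorable setting in which to look for it.
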